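# Computing Nash Equilibria: A Phase Transition at Constant Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to a constant factor, the magnitude of Gaussian noise at which the smoothed hardness of bimatrix games ends. Below an absolute constant $\sigma_0$, End-of-Line instances of length $N$ reduce to perturbed games with only $n=N\,\mathrm{polylog}\,N$ strategies. Under the randomized exponential time hypothesis for **PPAD**, the smoothed complexity is then at least $2^{n/\mathrm{polylog}\,n}$, so exhaustive search is nearly optimal. Above an absolute constant $\sigma_1$, the perturbation of any game has, with high probability, an exact equilibrium of logarithmic support, which can be found in time $n^{O(\sqrt{\log n})}$.

# 1 Introduction

A *bimatrix game* is a pair $(A,B)$ of $n\times n$ matrices. Probability vectors $x,y$ form a *Nash equilibrium* if $x$ is supported on the largest entries of $Ay$, and $y$ on the largest entries of $x^TB$. In the smoothed model, an adversary chooses entries in $[-1,1]$. Each entry then receives independent noise of magnitude $\sigma$, either Gaussian with variance $\sigma^2$ or uniform on $[-\sigma,\sigma]$.

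Chen, Deng and Teng [8] proved that $n^{-\Theta(1)}$-approximate equilibria are **PPAD**-complete, and deduced smoothed hardness at $\sigma=n^{-\Theta(1)}$. Under the exponential time hypothesis (ETH) for **PPAD**, Rubinstein [17] proved a quasi-polynomial lower bound for constant accuracy. Golowich [10], assuming also a PCP for **PPAD**, nearly matched the $n^{O(\log n/\epsilon^2)}$ algorithm of [12] for vanishing $\epsilon$. Because of that algorithm, hardness of approximation yields nearly exponential smoothed bounds only for $\sigma\le n^{-1/2+o(1)}$.

Boodaghians, Brakensiek, Hopkins and Rubinstein [7] proved **PPAD**-hardness for noise supported on a small constant interval. Their theorem does not cover Gaussian noise, and their reduction has a large polynomial blow-up. At the other extreme, purely random games are easy [6]. Two questions remain.

1. **The exponent.** *Does constant noise allow anything much faster than $2^{O(n)}$ support enumeration?*
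2. **The range.** *At what magnitude of Gaussian noise does hardness end?*

We show that small constant noise does not help, and that large constant Gaussian noise makes every game solvable in quasi-polynomial time (Theorem 4).

Our reduction takes from [7] the idea of adding a random zero-sum game to force equilibria to spread out. Like [10], it stores a sparse instance in a dense encoding and punishes invalid encodings. The main difficulty is that Gaussian noise has entries of size $\sigma\sqrt{\log n}$, which dwarf every gadget. We exclude equilibria built on such entries by accounting for entropy to within a constant per strategy.

For large $\sigma$ these same equilibria exist: one heavy pair of strategies is supported by about $\log n$ light ones. We find them by a second moment argument. To avoid an exponential loss, we first center it exactly, using a multi-round correction as in Kim and Roche [11] and a discrepancy rounding as in [20, 13, 5, 4]. Conditioning a second moment on an iteratively built center is in the spirit of Ding and Sun [9].

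## 1.1 Notations

Logarithms are natural, $\|\cdot\|$ is the Euclidean or operator norm, and $z^{\pm}=\max(\pm z,0)$. We write $\circ$ for the coordinatewise product, $A_i$ for row $i$ of $A$, and $\mathbb P^n$ for the probability vectors. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$. The letters $c,C$ denote positive absolute constants that may change between lines. "Whp" means with probability $1-o(1)$.

## 1.2 Organization of the Paper

Section 2 states the results. Section 3 gives the reduction, and Section 4 completes it for Gaussian noise. Section 5, which is independent of Sections 3 and 4, treats large noise. Section 6 concludes.

# 2 PPAD, Networks and the Main Results

## 2.1 Networks

**Definition 1 (Network).** A *network* of size $m$ and weight $R\ge1$ is a map $f(p)=Wp+b$ on $\mathbb R^m$ such that $\|b\|_\infty$ and all absolute row and column sums of $W$ are at most $R$. A *$\gamma$-solution* is a point $p\in[0,1]^m$ with $\frac1m\sum_a|p_a-\mathrm{clip}f_a(p)|\le\gamma$, where clip truncates to $[0,1]$.

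Generalized circuits have $[0,1]$-valued nodes and gates of fan-in at most two. The gates are constants, scaling, copying, truncated sum and difference, comparison, Or, And and Not. The following theorem was conjectured in [3].

**Theorem 1 (PCP for PPAD [16]).** *There are constants $0<\epsilon<1/10$ and $\delta>0$ and a polynomial-time map from End-of-Line instances of length $N$ to generalized circuits of length $N\,\mathrm{polylog}\,N$ with the following property. Any polynomial-length assignment that $\epsilon$-satisfies all but a $\delta$ fraction of the gates yields a solution in polynomial time.*

**Lemma 1 (Hard Networks).** *For some constants $R,\gamma$, End-of-Line reduces to finding a $\gamma$-solution of a network of weight $R$ and size $N\,\mathrm{polylog}\,N$.*

*Proof.* Arithmetic gates are clipped affine functions. For the other four types, clip $\frac12+(p_b-p_a)/\epsilon$, $3(p_a+p_b)-1$, $5(p_a+p_b)-7$ and $2-3p_a$. Substitute $0$ for each node that has no gate or has fan-out above $10/\delta$. This sacrifices at most a $\delta/5$ fraction of the gates. Take $\gamma=\epsilon\delta/10$, round a solution to a fine fixed grid, and apply Markov's inequality. □

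## 2.2 The Main Results

**Theorem 2 (Reduction).** *There is $\sigma_0>0$ such that the following holds for each fixed $\sigma\in(0,\sigma_0]$, for Gaussian and for uniform noise. Given a network and $n\ge m(R/\gamma)^2\log^{23}n$, where $\gamma\le1$, one can sample in polynomial time an $n\times n$ game with entries in $[-1,1]$. Whp, every equilibrium of its perturbation has supports of size at least $n/\log^{11}n$ and yields a $\gamma$-solution in polynomial time.*

**Theorem 3 (Small Equilibria).** *There is a constant $\sigma_1$ such that, for all $\sigma\ge\sigma_1$ and every game with entries in $[-1,1]$, the Gaussian perturbation whp has an equilibrium with supports of size $\lceil\log n\rceil+1$. An algorithm that sees only the perturbed game whp finds an equilibrium in time $n^{O(\sqrt{\log n})}$.*

*Randomized ETH for **PPAD*** states that, for some constant $d$, no randomized algorithm solves End-of-Line in time $2^{N/\log^dN}$. Lemma 1 and these two theorems give our main result.

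**Theorem 4 (Main).** *Consider finding an equilibrium of a Gaussian $\sigma$-perturbed game with probability at least $1/2$.*

1. *For fixed $\sigma\le\sigma_0$, the problem is **PPAD**-hard under randomized reductions with $n=N\,\mathrm{polylog}\,N$. Under randomized ETH for **PPAD** it requires time $2^{n/\mathrm{polylog}\,n}$. The same holds for uniform noise.*
2. *For $\sigma\ge\sigma_1$, it is solvable in time $n^{O(\sqrt{\log n})}$.*

## 2.3 Probabilistic Tools

Besides textbook inequalities, we use three results.

**(T1)** [15] Let $N_\ell(y)=\min\{\|y'\|_1+\ell\|y''\|:y=y'+y''\}$. A uniform sign vector $Z$ satisfies $\Pr[Z\cdot y\ge cN_\ell(y)]\ge ce^{-C\ell^2}$. Note that $N_\ell(y)\ge y\cdot\xi$ whenever $\|\xi\|_\infty\le1$ and $\|\xi\|\le\ell$.

**(T2)** (Kac–Rice [2, Ch. 6]) Let $F$ be a smooth Gaussian field from a $d$-manifold to $\mathbb R^d$, with almost surely regular zeros, such that $F(z)$ has a density $\pi_z$. For nonnegative weights $h$,
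$$\mathbb E\sum_{F(z)=0}h(z)=\int\pi_z(0)\,\mathbb E\big[h(z)|\det DF(z)|\ \big|\ F(z)=0\big]\,dz.$$

**(T3)** The Gaussian measure of an intersection of symmetric slabs is at least the product of their measures [19]. Translating a symmetric convex set does not increase its Gaussian measure [1]. In particular, a standard Gaussian $\chi$ conditioned on such a set satisfies $\mathbb Ee^{\xi\cdot\chi}\le e^{\|\xi\|^2/2}$.

# 3 The Reduction

## 3.1 Construction of the Game

For $p,q\in[0,1]^m$ put $F(q)=q-\frac12\mathbf 1$, $F'(p)=f(p)-p$, and
$$\mathrm{Reg}(p,q)=\frac1m\sum_a\big(F_a^+-p_aF_a+F_a'^+-q_aF_a'\big).$$

**Lemma 2 (Regret).** *$p$ is a $4\,\mathrm{Reg}(p,q)$-solution.*

*Proof.* If $\mathrm{clip}f_a-p_a=d>0$, then $F'_a\ge d$ and $1-p_a\ge d$. So term $a$ is at least $d(1-q_a)+d(q_a-\frac12)^+\ge d/4$. The other sign is symmetric. □

Encode $p$ as $[p]\in\mathbb R^{2m}$, with $[p]_{a1}=p_a/\sqrt m$ and $[p]_{a0}=(1-p_a)/\sqrt m$. Expressing constant terms through $[p]_{a0}+[p]_{a1}$, we obtain matrices $M,M'$ of norm at most $1/2$ with
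$$[p]\cdot M[q]=\frac{p\cdot F(q)}{8Rm},\qquad [q]\cdot M'[p]=\frac{q\cdot F'(p)}{8Rm}.$$

Each row $i$ receives independent *data* $(\xi_i,h_i,g_i)$. Here $\xi_i$ is $\sqrt m$ times a uniform basis vector of $\mathbb R^{2m}$, and $h_i\in\{\pm1\}^{2m}$ and $g_i\in\{\pm1\}^{3m}$ are uniform. The *residual* of the row is
$$r_i=\big(h_i-M'\xi_i,\ \ (\xi_{i,a0}+\xi_{i,a1}-m^{-1/2})_{a\le m}\big)\in\mathbb R^{3m}.$$
Columns receive $\xi'_j,h'_j,g'_j,r'_j$ likewise, with $M$ in place of $M'$. Define
$$P_{ij}=\xi_i\cdot h'_j+(g_i\cdot r'_j-r_i\cdot g'_j)\log n,\qquad Q_{ij}=h_i\cdot\xi'_j-(g_i\cdot r'_j-r_i\cdot g'_j)\log n.$$

Let $Z$ be a uniform sign matrix, $\kappa=1/(2\sigma)$ and $\eta=m^{-1/2}\log^{-5}n$. After division by $\sigma$, the perturbed game is
$$A=\kappa Z+\eta P+G,\qquad B=-\kappa Z+\eta Q+H,$$
where $G,H$ are noise of magnitude $1$.

Write $\xi(x)=\sum_ix_i\xi_i$, and similarly for the other vectors. Decode $x$ as $p_a=\min(1,\sqrt m\,\xi(x)_{a1})$, and decode $y$ as $q$ likewise. Then $\|\xi(x)-[p]\|\le2\|r(x)\|$. Set
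$$\mathrm{val}(y)=\max_{p^*\in[0,1]^m}[p^*]\cdot M[q]+\tfrac14\|r'(y)\|\log n\ \ge0,$$
define $\mathrm{val}'(x)$ symmetrically, and put $\Psi=\mathrm{val}(y)+\mathrm{val}'(x)-x^T(P+Q)y$.

Residuals have norm $O(\sqrt m)$. So by Hoeffding's inequality, whp
$$|\eta P_{ij}|,\ |\eta Q_{ij}|,\ \eta\,\mathrm{val},\ \eta\,\mathrm{val}'\ \le\ \log^{-3}n.\tag{1}$$
In particular the unperturbed entries lie in $[-1,1]$. If (1) fails, we output any game.

## 3.2 Properties of the Game

Given the column data, the rows of $A$ are i.i.d. Let $A_*$ and $P_*$ denote a fresh row. Each statement below has a twin for columns.

**Lemma 3 (Concentration).** *Whp the following hold.*

1. *Let $U$ be $G$, $H$, or the matrix of the $h_i$ or of the $h'_j$. If $n^{-1/2}\le a\le1$, $\|x\|_1,\|y\|_1\le1$ and $\|x\|,\|y\|\le a$, then $|x^TUy|\le Ca\sqrt{\log(3na^2)}$.*
2. *For all $y\in\mathbb P^n$ and $|v|\le\log n$, the average of $(A_iy-v)^+$ over rows is within $\epsilon_n=n^{-1/2}\log^2n$ of $\mathbb E(A_*y-v)^+$. The same holds for $\eta P$.*

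*Proof.* (1) By a union bound, for every $k$ all $k\times k$ submatrices have norm at most $C\sqrt{k\log(en/k)}$. Take $k=\lceil a^{-2}\rceil$ and cut $x$ and $y$ into blocks of $k$ coordinates in order of magnitude. For each vector the block norms sum to at most $2a$.

(2) Symmetrization and contraction bound the expected supremum by $C\,\mathbb E\|\frac1n\sum_i\pm A_i\|_\infty+Cn^{-1/2}\log n$. This is $O(n^{-1/2}\log n)$, so Markov's inequality applies. □

**Lemma 4 (Exact Penalty).** *Whp, for all $x,y\in\mathbb P^n$:*

1. *some density $\rho\le4$ on the data of a fresh row has $\mathbb E_\rho[P_*y]\ge\mathrm{val}(y)$;*
2. *$\Psi\ge\mathrm{Reg}(p,q)/(8R)$.*

*Proof.* (1) For a uniform sign vector $h$, consider the convex set of vectors $\mathbb E[\psi(h)h]$ with $\psi$ odd and $|\psi|\le1$. Its support function is $\mathbb E|h\cdot u|\ge\|u\|/\sqrt2$, by Khintchine's inequality. So densities $1+\psi\le2$ realize every mean of norm at most $1/\sqrt2$.

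Let $p^*$ attain the maximum in $\mathrm{val}(y)$. Give $h$ the mean $M'[p^*]$, and give $g$ a mean of norm $1/2$ parallel to $r'(y)$. Independently give $\xi$ the mean $[p^*]$, which needs density at most $2$. The residual now has mean zero, so
$$\mathbb E_\rho[P_*y]=[p^*]\cdot h'(y)+\tfrac12\|r'(y)\|\log n.$$
This is at least $\mathrm{val}(y)$, because $\|h'(y)-M[q]\|\le2\|r'(y)\|$.

(2) Put $\varrho=\|r(x)\|+\|r'(y)\|$. We have $x^T(P+Q)y=\xi(x)\cdot h'(y)+h(x)\cdot\xi'(y)$. It suffices to show that this exceeds $[p]\cdot M[q]+[q]\cdot M'[p]$ by at most $C\varrho\sqrt{\log n}$. For $\varrho\le1$ this is immediate. For $\varrho>1$, note that $\sqrt m\|x\|\le\|\xi(x)\|\le1+2\varrho$, and likewise for $y$, and apply Lemma 3(1). □

Put $a_0=n^{-1/2}\log^5n$. For a pair $(x,y)$ let
$$a=\max(\|x\|,\|y\|,a_0),\qquad\lambda^2=2\lceil\log(na^2)\rceil.$$

**Lemma 5 (Basic Inequality).** *Whp every equilibrium satisfies*
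$$\eta\Psi+c\kappa\big(N_\lambda(x)+N_\lambda(y)\big)\le x^T(G+H)y+a\le Ca\lambda.$$

*Proof.* Let $v=\max_iA_iy$. By Lemma 3(2), every density $\rho\le r$ has $\mathbb E_\rho[A_*y]\le v+r\epsilon_n$. Take the density of Lemma 4(1), and condition the row of $Z$ on the event in (T1), with $\ell$ a small multiple of $\lambda$. Then $r\le C(na^2)^{1/4}$, so $r\epsilon_n=o(a)$. Hence $v\ge\eta\,\mathrm{val}(y)+c\kappa N_\lambda(y)-a/2$. Add the twin inequality. The two values sum to $x^T(A+B)y$, in which $Z$ cancels. The last bound is Lemma 3(1). □

## 3.3 Correctness of the Reduction

**Lemma 6 (Spread).** *For Gaussian noise and large fixed $\kappa$, whp every equilibrium has $a=a_0$.*

We prove this lemma in Section 4.

*Proof of Theorem 2.* For uniform noise, split $x$ and $y$ into nonnegative parts attaining $N_\lambda$. Apply Lemma 3(1) to $x'',y''$ and use boundedness for the other terms. This gives $x^T(G+H)y\le C(N_\lambda(x)+N_\lambda(y)+a_0)$. Since $N_\lambda(\cdot)\ge\|\cdot\|$, Lemma 5 gives $a\le Ca_0$ for large $\kappa$. For Gaussian noise this bound is Lemma 6.

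In both cases the supports have size at least $a^{-2}$, and $\eta\Psi\le n^{-1/2}\log^6n$. By Lemmas 2 and 4, $p$ has average error at most $32R\sqrt{m/n}\log^{11}n\le\gamma$. □

# 4 Equilibria under Small Gaussian Noise

We prove Lemma 6. Choose, in order, a large absolute constant $\Theta$, small constants $\varepsilon$ and $\theta$ with $\Theta/\theta$ an integer, and a large $\kappa$. In this section $O(\cdot)$ may depend on $\Theta,\varepsilon,\theta$, but not on $\kappa$.

## 4.1 Truncated Strategies

Suppose an equilibrium has $a>a_0$, say $a=\|y\|\ge\|x\|$. Almost surely its supports $S,T$ have a common size $k$. Put
$$\hat y=y/\|y\|,\quad t=\lambda\hat y,\quad s=\lambda x/\|x\|,\quad v=\max_iA_it,\quad\beta=\|s\|_1+\|t\|_1.$$
Then $\lambda\to\infty$, $\lambda^2\le3\log n$, $e^{-\lambda^2/2}\le k/n$ and $\beta\ge\lambda/a\ge\sqrt{\log n}$.

Let $\omega=\min(t,\theta)$, coordinatewise. Lemma 5 gives $\|\omega\|^2\le N_\lambda(t)\le C\lambda^2/\kappa$. Put $\theta'=\theta$ if $\|\min(s,\theta)\|\le\theta\lambda/\Theta$, and $\theta'=\Theta$ otherwise. With $w=\min(s,\theta')$, we have
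$$1\le\|\omega\|/\theta\le\lambda/\Theta,\qquad1\le\|w\|/\theta'\le\lambda/\Theta.\tag{2}$$
Define
$$\Gamma=\frac{\|w\|_1\|\omega\|^2}{\theta}+\frac{\|\omega\|_1\|w\|^2}{\theta'},\qquad\Gamma_0=\sum_{i,j}\min(s_i-w_i,\ t_j-\omega_j).$$

We claim that $\beta=O(\Gamma+\Gamma_0)$. By (2), $\|w\|_1+\|\omega\|_1=O(\Gamma)$. If $\|s-w\|_1\ge\lambda/2$, then $\|t-\omega\|_1\le2\Gamma_0$. Otherwise $\|w\|\ge\lambda/2$, and $\|t\|_1\le\lambda\|\omega\|_1/\theta=O(\Gamma)$. The same argument bounds $\|s\|_1$.

We will show that $Z$ offers the players a total gain of order $\kappa(\Gamma+\Gamma_0)$, which the noise cannot offset.

## 4.2 Counting Equilibria

Let $G^\perp=G_{S,T}(I-\hat y\hat y^T)$. With a fresh sign vector $Z_*$ and a fresh Gaussian vector $G_*$, let
$$E_A=\sum_{i\le n}\Pr\big[\kappa Z_*t+G_*t+\eta P_it\ge v+2\big].$$
The next lemma is a weighted count of equilibria. For such counts in purely random games, see [14].

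**Lemma 7 (Counting).** *Whp, for every such equilibrium, the numbers $k$, $E_A$, $\|G^\perp\|^2$, $\sum_{i\in S}((G_i\hat y-\lambda)^+)^2$ and their twins are at most*
$$K:=C\big(\kappa^2\|w\|_1\|\omega\|_1+\beta/\theta\big).$$

*Proof.* Fix $P,Q$ obeying (1). Fix $k$ and $\lambda$ with $e^{-\lambda^2/2}\le k/n$, and numbers $\alpha,\alpha'>0$. Let $\Sigma$ be the sum of the listed quantities. We bound the expected sum, over equilibria, of
$$\exp\big(\Sigma/8-\alpha\|\omega\|_1-\alpha'\|w\|_1-\beta/\theta\big).\tag{3}$$

Since $\|t\|_1\le\lambda\sqrt k$, the vector $\eta Pt$ is within $\ell_\infty$-distance $1$ of some $o$ in a fixed set of size at most $e^k$. For $k\le\log^4n$ take $o=0$. Otherwise sample $O(k/\log^4n)$ columns and use Hoeffding's inequality. We sum over all such $o$, for each player.

Given $Z,S,T$, apply (T2) to $A_{S,T}\hat y=\nu\mathbf 1$ and to its twin. The unknowns are $\hat y$ on the sphere and $\nu=v/\lambda$, and whp $|\nu|\le\sqrt k\log n$. The integrand has three kinds of factors.

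*The Jacobian.* It is at most $(3\kappa\sqrt k+\|G^\perp\|)^k$, and the conditioning does not affect $G^\perp$. Together with the weight $e^{\|G^\perp\|^2/8}$, it has expectation at most $(C\kappa\sqrt k)^k$.

*Rows outside $S$.* Let $\pi_i=\Pr[\kappa Z_*t+G_*t+o_i\ge v+1]$ and $\Pi=\sum_i\pi_i\ge E_A$. Row $i\notin S$ pays at most $v$ with probability at most $1-\pi_i$. These events and their twins use disjoint entries of $Z$, all outside $S\times T$.

*Rows in $S$.* For all real $z$,
$$\varphi(z)\,e^{((z-\lambda)^+)^2/2}\le C\lambda\big(\bar\Phi(z+2/\lambda)+e^{-\lambda^2/2}\big).$$
Apply this with $z=\nu-\kappa Z_i\hat y-\eta P_i\hat y$. The product of the resulting bounds increases with $Z_{S,T}$, and its twin decreases. By Harris's inequality we may average the two separately over $Z$. This leaves $\prod_{i\in S}C\lambda(\pi_i+k/n)$.

The sums over $S$ and $T$ now factor, and
$$\sum_S\prod_{i\in S}(\pi_i+k/n)\prod_{i\notin S}(1-\pi_i)\le\frac{(\Pi+k)^k}{k!}e^{k-\Pi}\le C^ke^{-\Pi/2}.$$
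Next, $\int_0^\infty e^{-\alpha\min(z,\theta)-z/\theta}dz\le2/\alpha$. Projecting away the largest coordinate bounds the integral over $\hat y$ by $k^{3/2}(2/(\alpha\lambda))^{k-1}$.

Altogether, the expectation is at most $C^k(\kappa^2k/(\alpha\alpha'))^{k-1}\kappa^2\log^3n$. This is at most $e^{-k}\log^4n$ when $\alpha\alpha'=C_1\kappa^2k$, for a large absolute $C_1$.

Let $\alpha$ be a power of two within a factor $2$ of $\kappa\sqrt{k\|w\|_1/\|\omega\|_1}$. There are $O(\log(k\log n))$ possible $\alpha$ and $O(\log n)$ possible $\lambda$. So whp every term (3) is at most $\log^7n$, which gives
$$\Sigma\le C\kappa\sqrt{k\|w\|_1\|\omega\|_1}+C\beta/\theta.$$
Since $k\le\Sigma$, the lemma follows. □

We have $a^{-2}\le k\le K$, $\beta\le2\lambda\sqrt K$ and $\|\omega\|_1\le\lambda/a$. Hence $\sqrt K=O(\kappa^2\lambda^2/a)$, and
$$\lambda^2/2-5\log\lambda\le\log(n/K)\le\lambda^2/2,\qquad\beta\epsilon_n=o(1).\tag{4}$$

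## 4.3 Bounds on the Payoffs

Define
$$b(u)=\frac{\|u\|^2}2+\log\frac n{1+\|u\|},\qquad V=\eta\|t\|_1\mathrm{val}(y),\qquad\zeta=\|t-\omega\|_1+\frac{c\|\omega\|^2}\theta.$$

**Lemma 8 (Lower Bound).** *$v\ge V+\kappa\zeta+b(t)-\log K-O(\|\omega\|^2)$, and likewise for columns.*

*Proof.* Ask for the sign $+1$ wherever $t_j>\theta$, and apply (T1) with $\xi=t/\theta$ on the other coordinates. This gives $\Pr[Z_*t\ge\zeta]\ge e^{-\ell}$, where $\ell=C\|\omega\|^2/\theta^2$. By (2), $\ell\le\lambda^2/8$.

Define $z$ by $\bar\Phi(z)=e^\ell K/n$. Then $z^2/2\ge\log(n/K)-\ell-\log\lambda-C$. By (4), $\lambda/2\le z\le\lambda$ and $(\lambda-z)^2\le\ell+1$. Hence
$$\lambda z=\tfrac12\big(\lambda^2+z^2-(\lambda-z)^2\big)\ge b(t)-\log K-2\ell-C.$$
Put $v_0=v+2-\kappa\zeta-\lambda z$. It remains to show that $V\le v_0+C$.

For $h\ge0$, a row with $\eta P_it\ge v_0+h$ contributes at least
$$e^{-\ell}\,\bar\Phi(z-h/\lambda)\ge(K/n)\,e^{\min(h,\lambda^2/4)/4}$$
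to $E_A\le K$. So the fraction of such rows is at most $e^{-h/4}+e^{-\lambda^2/16}$. Integrate up to $v-v_0=O(\kappa\lambda^2)$. The average of $(\eta P_it-v_0)^+-(\eta P_it-v)^+$ is then at most $5$.

By Jensen's inequality and Lemma 3(2), $\mathbb E(\eta P_*t-v)^+\le\mathbb E(A_*t-v)^+\le\beta\epsilon_n$. Using Lemma 3(2) again, $\mathbb E(\eta P_*t-v_0)^+\le6$. Lemma 4(1) now gives $V\le v_0+24$. □

**Lemma 9 (Upper Bound).** *Whp the following holds for all sets $I$ of rows and $J$ of columns, and all $\tilde s,\tilde t\in(\theta\mathbb Z_{\ge0})^n$ supported in $I$ and $J$ respectively. Put $X_i=G_i\tilde t-b(\tilde t)+\log|I|$ and $Y_j=(\tilde s^TH)_j-b(\tilde s)+\log|J|$. Then*
$$\sum_IX_i+\sum_JY_j\le4\varepsilon\Big(\sum_{\tilde s_i>0}X_i^-+\sum_{\tilde t_j>0}Y_j^-\Big)+O\big(|I|+|J|+\|\tilde s\|_1+\|\tilde t\|_1+\log\log n\big).$$

*Proof.* For $r>0$ and all real $z$, $\bar\Phi(r+z)\le e^{-r^2/2-rz}\min(1,1/r)$. Hence $\Pr[X_i\ge z]\le2|I|e^{-z}/n$ for all $z$, and
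$$\mathbb E\,e^{X_i-\varepsilon|X_i|}\le8|I|/(\varepsilon n).$$
Fix the numbers $|I|,|J|$. Over all sets $I',J'$ and all $\tilde s,\tilde t$ supported in them, sum
$$\exp\Big(\sum_{I'}(X_i-\varepsilon|X_i|)+\sum_{J'}(Y_j-\varepsilon|Y_j|)-\frac{\|\tilde s\|_1+\|\tilde t\|_1}\theta\Big).$$
By independence, the expected sum is at most $e^{16(|I|+|J|)/\varepsilon}$. So whp every exponent is at most $O(|I|+|J|)+\log\log n$. Let $I'$ consist of the $i\in I$ with $\tilde s_i>0$ or $X_i\ge0$, and choose $J'$ likewise. Now use $X-\varepsilon|X|=(1-\varepsilon)X-2\varepsilon X^-$. □

## 4.4 Proof of Lemma 6

Call a quantity *small* if it is at most
$$C\big(\varepsilon+\sqrt{\theta\Theta}\big)\kappa\Gamma+O(\log\kappa)(\Gamma+\Gamma_0).$$
Let $\tilde t=\theta\lfloor t/\theta\rfloor$ and $\tilde s=\theta'\lfloor s/\theta'\rfloor$. Put $U_i=G_i\tilde t-b(\tilde t)$, with twin $U'_j$. We bound
$$\Omega=\sum_iw_i(U_i+\log K)+\sum_j\omega_j(U'_j+\log K)$$
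in two ways.

**From below.** The vector $z=t-\tilde t$ satisfies $0\le z\le\omega$. On $S$ we have $Gz=(G\hat y)(z\cdot\hat y)+G^\perp z$. By Lemma 7, $G_iz\le z\cdot t+e_i$, where $e\ge0$ and $\|e\|\le2\|\omega\|\sqrt K$. Also $b(\tilde t)+z\cdot t\le b(t)+O(\|\omega\|^2)$. Since $A_it=v$ on $S$, Lemma 8 gives
$$U_i+\log K\ge(V-\eta P_it)+\kappa(\zeta-Z_it)-e_i-O(\|\omega\|^2)\qquad(i\in S).\tag{5}$$

Sum (5) with weights $w_i$, and its twin with weights $\omega_j$.

- With weights $s,t$ instead, the first terms would total $\eta\|s\|_1\|t\|_1\Psi\ge0$. Truncating the weights costs $O(\beta)$, by (1) and $\|s-w\|_1,\|t-\omega\|_1\le\lambda^2/\theta$.
- In the second terms, $w^TZ\omega$ cancels. They total
$$c\kappa\Gamma+\kappa\sum_{i,j}\big[w_i(t_j-\omega_j)(1-Z_{ij})+\omega_j(s_i-w_i)(1+Z_{ij})\big]\ge\kappa(c\Gamma+2\theta\Gamma_0).$$
- The quantity $w\cdot e\le2\|w\|\|\omega\|\sqrt K$ is small. Indeed $\|w\|\|\omega\|\sqrt{\|w\|_1\|\omega\|_1}\le\sqrt{\theta\theta'}\,\Gamma$ and $\|w\|\|\omega\|\sqrt\beta=O(\Gamma+\beta)$.

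The last terms total $O(\Gamma)$. Thus $\kappa(c\Gamma+2\theta\Gamma_0)-\Omega$ is small.

**From above.** Let $I_\ell=\{i:w_i\ge\ell\}$ and $J_\ell=\{j:\omega_j\ge\ell\}$. For $0<\ell\le\theta$, apply Lemma 9 to $(I_\ell,J_\ell,\tilde s,\tilde t)$. For $\theta<\ell\le\theta'$, apply it to $(I_\ell,\operatorname{supp}\tilde t,0,\tilde t)$. Integrating over $\ell$ bounds $\Omega$ by $O(\beta)$ plus terms of three kinds. The first two kinds also have twins.

*The term $\|w\|_1\log K-\int|I_\ell|\log|I_\ell|\,d\ell$.* The probability density $|I_\ell|/\|w\|_1$ has mean $\|w\|^2/(2\|w\|_1)$. Its entropy is at most one plus the logarithm of that mean. So the term is at most
$$\|w\|_1\log\frac{2K\|w\|^2}{\|w\|_1^2}\le\|w\|_1\log\kappa^2+\frac{2K\|w\|^2}{\kappa^2\|w\|_1},$$
which is small.

*The negative parts.* Let $h=|\operatorname{supp}\tilde s|\le\|w\|^2/\theta'^2$. By (5) and (1),
$$X_i^-\le2\kappa\|\omega\|_1+(\log(K/h))^++e_i+O(\|\omega\|^2).$$
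Since $K=O(\kappa^2\beta\|\omega\|_1)$, we have $h(\log(K/h))^+\le O(\log\kappa)h\|\omega\|_1+\beta$. So $4\varepsilon\theta$ times the sum of these $h$ bounds is small.

*The term $O(|\operatorname{supp}\tilde t|\log n)$, present only if $\theta'=\Theta$.* In this case $\lambda^2=O(\|w\|^2)$. If $a\ge n^{-1/4}$, then $\log n\le\lambda^2$ and the term is $O(\Gamma)$. Otherwise $\beta\ge n^{1/4}$ and the term is $O(\beta)$.

Hence $\kappa(c\Gamma+2\theta\Gamma_0)$ is small. This is false for small $\varepsilon,\theta$ and large $\kappa$. □

# 5 Equilibria under Large Gaussian Noise

We prove Theorem 3. Symbols in this section are local to it. After scaling, $A=\bar A+G$ and $B=\bar B+H$, with standard noise and $|\bar A_{ij}|,|\bar B_{ij}|\le\delta$. We choose a large constant $D$, then a small $\delta$, and take $\sigma_1=1/\delta$. Constants in $O(\cdot)$ are absolute, and those in $O_D(\cdot)$ depend only on $D$. Put
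$$\lambda=\sqrt{2\log n},\quad k=\lceil\log n\rceil,\quad q_*=e^{-D^2/2},\quad\tau=D/\sqrt{k(1+c_*/4)},$$
where $c_*$ is the variance of a standard normal conditioned on $[-1,1]$.

Call $(i_0,j_0)$ an *anchor* if $G_{i_0j_0},H_{i_0j_0}\in[\lambda-\delta,\lambda]$. Until Section 5.5, fix an anchor and its two values, and let all other noise be unconditioned. We seek an equilibrium
$$x\propto\lambda\mathbf e_{i_0}+s,\qquad y\propto\lambda\mathbf e_{j_0}+t,$$
where $s$ and $t$ each have $k$ positive entries of order $\tau$. We describe how to choose $t$ so as to control the rows. Everything has a twin for $s$.

## 5.1 Depths and Candidates

Given $\bar q\ge0$ with sum $k$ and a number $v_0$, define the *depth* of row $i$ as
$$d_i=v_0-\lambda A_{ij_0}-\tau\bar A_i\bar q.$$
A row $i\ne i_0$ is a *candidate* if $d_i\in[D^2,D^2+D]$. Put $p_i^\circ=e^{D^2/2-d_i}/D$ for candidates, and $p^\circ_i=0$ otherwise.

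The expectation of $\sum_ip_i^\circ$ decreases strictly for $v_0\in[\lambda^2/2,2\lambda^2]$. It equals $k$ at a point $v_0=\lambda^2+O(\delta D\lambda)$ that is continuous in $\bar q$, and we use this $v_0$. Define $q^\circ$ from a vector $\bar p$ symmetrically. By Brouwer's theorem, we may fix deterministic $\bar p,\bar q$ with $\mathbb Ep^\circ=\bar p$ and $\mathbb Eq^\circ=\bar q$.

For $i\ne i_0$, the log-density of $d_i$ has slope $1+O(\delta D/\lambda)$ on the candidate window and second derivative $-\lambda^{-2}$. So the densities at any point $z$ sum to at most $2ke^{z-D^2/2}$.

Define targets $d_i^*=\max(d_i,D^2/10)$ for $i\ne i_0$ and $d^*_{i_0}=0$. Define tolerances $\Delta_i=1+d_i^*/D^2$. Note that $d_{i_0}=O(\delta D\sqrt k)$. By integration and Markov's inequality, with probability at least $0.99$,
$$\sum_ie^{-z\Delta_i}\le ke^{-z/2}\quad(z\ge2D^2),\qquad\|d^*-d\|^2\le ke^{-D^2/3},\tag{6}$$
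$$\sum_{i\ne i_0}\exp\Big(-\frac{d_i^{*2}}{2D^2+C_1}\Big)=O(Dk).\tag{7}$$
Here $C_1$ is any prescribed absolute constant. For the first bound it suffices to check $z=2D^2$.

Whp the numbers $\lambda A_{ij_0}$ are $n^{-5}$-separated. By Chebyshev's inequality, $|\sum_jq_j^\circ-k|\le\sqrt k$ with probability at least $0.99$. Assume all these events, and rescale $p^\circ,q^\circ$ to vectors $p,q$ of sum $k$. Candidate columns then satisfy $q_*e^{-2D}\le q_j\le q_*$. From now on, $A_i$ and $G$ are restricted to these $O_D(k)$ columns.

## 5.2 Correcting the Mean

Let $R=\lceil\log k\rceil$. Write $G=\sum_{r=0}^{R+1}\epsilon_rG^{(r)}$ with independent standard matrices, where $\epsilon_r=4^{-r}$ for $r\ge1$ and $\sum_r\epsilon_r^2=1$. Put $A^{(r)}=\bar A+\sum_{r'\le r}\epsilon_{r'}G^{(r')}$.

We build vectors $\mu_0=\tau q,\mu_1,\dots,\mu_R$, with errors
$$e_{r,i}=\lambda A_{ij_0}+A_i^{(r)}\mu_r-v_0+d_i^*.$$
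Let $\nu_{r+1}$ be $e_r$ minus its projection on the box with half-widths $(2-2^{-r})\Delta_i$. Write $\nu_r=\|\nu_r\|\hat\nu_r$ with a unit vector $\hat\nu_r$. Round $r\ge1$ sets
$$\zeta_r=G^{(r)T}\hat\nu_r,\qquad\alpha_r=\frac{\|\nu_r\|}{\epsilon_r\tau\sum_jq_j|\zeta_{r,j}|},\qquad\mu_r=\mu_{r-1}-\alpha_r\tau\,q\circ\operatorname{sign}\zeta_r.$$

**Lemma 10 (Correction).** *Except with probability $0.01$, the vector $\mu=\mu_R$ has entries $\mu_j=q_j\tau_j$ with $|\tau_j/\tau-1|\le e^{-D^2/7}$, and $|e_{R,i}|\le3\Delta_i$ for every row.*

*Proof.* Whp $\|q\circ A_i^{(r)}\|\le C\|q\|$ and $\sum_jq_j|\zeta_{r,j}|\ge k/2$ for all $i,r$. Here we use $\|q\|^2/q_*^2\ge100k$. We show inductively that $\|\nu_r\|\le16^{-r}e^{-D^2/7}\sqrt k$. This gives $\alpha_r\le4^{-r}e^{-D^2/7}$ and $\|\nu_{R+1}\|\le1$, as required.

By the choice of $\alpha_r$, the *remainder* $e_r-(e_{r-1}-\nu_r)$ equals
$$A^{(r-1)}(\mu_r-\mu_{r-1})+\epsilon_r(I-\hat\nu_r\hat\nu_r^T)G^{(r)}\mu_r+\epsilon_r\hat\nu_r(\zeta_r\cdot\mu_{r-1}).$$
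The signs of $\zeta_r$ are independent of $A^{(r-1)}$ and $\alpha_r$. So each coordinate of each term is subgaussian with scale $O(4^{-r}\tau\|q\|)=O(4^{-r}De^{-D^2/4})$.

For $r=0$, take as remainder $e_0-(d^*-d)=\tau\bar A(q-\bar q)+\epsilon_0G^{(0)}\mu_0$. By Bernstein's inequality, $\tau\bar A_i(q^\circ-\bar q)$ is subexponential with scale $O(\delta D)$, independently of the row depths. Replacing $q^\circ$ by $q$ changes it by at most $\delta D$.

Thus a coordinate of the $r$-th remainder exceeds $z$ in magnitude with probability at most $C\exp(-4^re^{D^2/6}z)$. By (6), the excess over the new slack $2^{-r}\Delta_i$ has expected squared norm at most $Ck\exp(-2^{r-1}e^{D^2/6})$. Markov's inequality and the bound on $\|d^*-d\|$ complete the induction. □

Let $V$ be the span of $q$ and the vectors $q\circ\operatorname{sign}\zeta_r$, with orthogonal projection $\Pi_V$. Reveal all $\zeta_r$, and $G^{(r)}\Pi_V$ for $r\le R$. Whp this transcript also has the following properties:

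- $\|\zeta_r\|_\infty\le\log k$;
- the rows of $G^{(r)}\Pi_V$ have norm $O_D(\sqrt k)$;
- the spanning vectors of $V$ have pairwise cosines at most $k^{-1/3}$ in magnitude.

With probability at least $1/2$, everything so far holds for both players. We condition on such transcripts.

The transcript consists of adaptively chosen linear queries. Hence $G=G^{\rm old}+G^{\rm new}$, where, with $\hat\nu_0=0$,
$$G^{\rm old}=\sum_{r\le R}\epsilon_r\big[\hat\nu_r\zeta_r^T+(I-\hat\nu_r\hat\nu_r^T)G^{(r)}\Pi_V\big]$$
is known, and $G^{\rm new}$ is centered Gaussian with covariance
$$I\otimes\Xi-N\otimes\Pi_{V^\perp},\qquad\Xi=\Pi_{V^\perp}+\epsilon_{R+1}^2\Pi_V,\qquad N=\sum_{r\le R}\epsilon_r^2\hat\nu_r\hat\nu_r^T.\tag{8}$$
Here $\operatorname{tr}N\le1/15$ and $k^{-4}\le\epsilon_{R+1}^2\le k^{-2}$.

## 5.3 Balanced Rounding

Put $\eta=1+D^{-2}$. The next proof combines the walk of [13] with the sub-isotropic steps of [5, 4].

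**Lemma 11 (Rounding).** *Let one vector $a_i$ with $\|a_i\|_\infty\le1$ be given for each row, along with $O(\log k)$ further vectors $b$. There is a random $0/1$ vector $X$ with exactly $k$ ones that always satisfies*
$$|a_i\cdot(X-q)|=O_D(\sqrt k\,\Delta_i),\qquad|b\cdot(X-q)|=O_D(\|b\|_\infty\log k).$$
*Moreover, for all $\xi$ with $\|\xi\|_\infty\le D^2$,*
$$\mathbb Ee^{\xi\cdot X}\le k^{O_D(1)}\exp\Big(\sum_jq_j(e^{\eta\xi_j}-1)/\eta\Big).\tag{9}$$

*Proof.* First, any subspace of $\mathbb R^h$ of dimension $d>h/\eta$ supports a nonzero covariance matrix $U\preceq\eta\operatorname{diag}U$. To see this, let the columns of $E$ be a basis. Minimize $\log\det(E^T\operatorname{diag}(u)E)-\eta^{-1}\sum_j\log u_j$ over $u\in[1,L]^h$, and put $U=E(E^T\operatorname{diag}(u)E)^{-1}E^T$. Then $U\preceq\operatorname{diag}(1/u)$ and $\sum_ju_jU_{jj}=d$. The optimality conditions give $U\preceq\eta\operatorname{diag}U+I/L$ and $\operatorname{tr}U\ge d-h/\eta$. Let $L\to\infty$ along a subsequence.

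Start at $z=q$ and run a Brownian motion on the fractional coordinates, with such a covariance. It preserves $\sum_jz_j$, all $b\cdot z$, and $a_i\cdot z$ for the currently *frozen* rows. Update $U$ whenever a coordinate reaches $0$ or $1$, or a row freezes. By Itô's formula and $U\preceq\eta\operatorname{diag}U$,
$$\prod_j\big(1+(e^{\eta\xi_j}-1)z_j\big)^{1/\eta}$$
is a supermartingale. It dominates $e^{\xi\cdot z}$.

Proceed in phases, each halving the number $h$ of fractional coordinates, which starts at $h_0=O_D(k)$. Within a phase, freeze row $i$ once $a_i\cdot z$ has moved by $K\Delta_i(hh_0)^{1/4}$. By the supermartingale and Hoeffding's lemma, this has probability at most $2\exp(-K^2\Delta_i^2\sqrt{h_0/h})$. By (6), for large $K=K(D)$ the expected number of frozen rows is at most $h/(20D^2)$. Abort if the number exceeds $h/(10D^2)$, and unfreeze all rows when the phase ends.

The dimension condition holds until $h=O_D(\log k)$. At that point round the remaining coordinates arbitrarily, keeping the sum $k$. Each phase succeeds with probability at least $1/2$, so all succeed with probability $k^{-O_D(1)}$. Condition on this event. Summing the thresholds over phases gives the discrepancy bound, and the supermartingale gives (9). □

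Apply the lemma with $a_{ij}=\bar A_{ij}\tau_j/(2\delta\tau)$. The further vectors are $(\tau_jb_j)_j$, where $b$ ranges over the $\zeta_r$ and the spanning vectors of $V$. Let $T$ be the support of $X$. Taking $e^{\eta\xi_j}=1/q_j$ on a given set in (9) shows that
$$\Pr[T]\le C^k\prod_{j\in T}q_j.\tag{10}$$

Given $T$, draw a standard Gaussian $\chi\in\mathbb R^T$ conditioned on all the slabs $|\chi_j|\le1$, $\tau|\bar A_i\chi|\le\Delta_i$ and $|b\cdot\chi|\le1$. Put $t_j=\tau_j+\tau\chi_j/2$ on $T$, and $t_j=0$ elsewhere.

By (T3) and (6), $\chi$ has density at most $e^{2\delta k}$ relative to independent truncated normals. So by Hoeffding's inequality, whp $|\|t\|^2-D^2|\le1$, and we condition on this too. Given $T$, the vector $t$ now has Lebesgue density at most $(C/\tau)^k$, and $\mathbb Ee^{\xi\cdot\chi}\le2e^{\|\xi\|^2/2}$. Finally, draw $v$ uniformly from $[v_0,v_0+1]$.

For small $\delta$, every such $t$ satisfies
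$$|\bar A_i(t-\mu)|\le2\Delta_i,\qquad|\zeta_r\cdot(t-\mu)|\le k^{-0.4},\qquad\|\Pi_V(t-\mu)\|\le k^{-0.9}.$$
Hence $G_i^{\rm old}(t-\mu)=o(1)$. Since $\mu\in V$, any two such vectors satisfy
$$t^T\Xi t'=(t-\mu)\cdot(t'-\mu)+o(1/k).\tag{11}$$
In particular $\varsigma^2:=t^T\Xi t=D^2+O(1)$.

Put $g=G^{\rm new}t/\varsigma$. The payoff of row $i$ is $\lambda A_{ij_0}+A_it=v+\varsigma(g_i-z_i)$, where $z_i=(d_i^*+O(\Delta_i))/\varsigma$ is determined by $(t,v)$. So $z_{i_0}=O(1)$, and $z_i=(1+O(D^{-2}))d_i^*/D$ for the other rows. With (7), this gives
$$\sum_i\bar\Phi(z_i-1/k)=O(k),\qquad\varphi(z_i)\ge cDp_i.\tag{12}$$
The factor $D$ in (12) is the slack that drives the argument.

## 5.4 The Second Moment

A *guess* consists of $(t,v)$ and an independent twin $(s,u)$. Let $S$ be the support of $s$, and let $S_0=S\cup\{i_0\}$. A guess is a *solution* if $g_i=z_i$ on $S_0$, $g_i<z_i-1/k$ elsewhere, and the twin conditions hold. A solution gives an equilibrium.

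**Lemma 12 (One Anchor).** *A solution exists with probability at least $\exp(-O_D(\log^2k))$.*

*Proof.* For $i\notin S_0$, let
$$\psi_i(g)=\mathbf 1[g<z_i-1/k]+(\gamma_i+\gamma_i'g)\,\mathbf 1[|g|\le1].$$
Choose $\gamma_i,\gamma'_i$ so that $\psi_i\varphi$ is a probability density with mean $-p_iz_i/(1-p_i)$. Then $0\le\psi_i\le2$. By (12), $\sum_i\|\psi_i-1\|^2=O(k)$ in Gaussian $L^2$.

The *planted law* of $g$ sets $g_i=z_i$ on $S_0$ and draws the other coordinates independently from $\psi_i\varphi$. For $i\ne i_0$, its mean is
$$f_i=z_i\,\frac{\mathbf 1[i\in S]-p_i}{1-p_i}.$$

Let $J=[A_{S_0,T},-\mathbf 1]$. The *weight* of a solution is the density of the guess, times
$$\frac1{|\det J|}\prod_{i\in S_0}\frac\varsigma{\varphi(z_i)}\prod_{i\notin S_0}\psi_i(g_i),$$
times the twin factor. Call the solution *good* if $|\det J|\ge(c\sqrt k)^k$ and $\prod_i\psi_i(g_i)\le C^k$, for both players. By (10) and (12), a good solution has weight at most $(C/D)^{2k}$. Let $W$ be the total weight of good solutions.

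**First moment.** By (T2), $\mathbb EW$ is an average over guesses and planted laws. The integrand is the conditional probability of being good, times the true density of $g$ relative to the standard Gaussian, times its twin. By (8), this relative density lies between $e^{-g^TNg}$ and $2$.

By (9), whp $|\hat\nu_r\cdot f|=O_D(\log k)$ for all $r$. The planted coordinates have bounded variance, so whp $g^TNg=O_D(\log^2k)$. The planted expectation of $\prod_i\psi_i$ is $e^{O(k)}$, so this product is at most $C^k$ with probability $0.99$.

For the determinant, use (8) to split $G^{\rm new}$ into two independent parts, the first having i.i.d. rows of covariance $\Xi/2$. Condition on the second part and on the product of the first with $t$. On $S_0$, the vectors $At$ and $\mathbf 1$ span area at least $n^{-5}\ge e^{-5k}$. The $k-1$ directions of $\mathbb R^T$ that are $\Xi$-orthogonal to $t$ remain fresh, with covariance determinant at least $2^{-k}k^{-4(R+1)}$. Expose them one at a time and use (T3). Then $|\det J|$ stochastically dominates $c^k$ times a product of independent chi variables with $1,\dots,k-1$ degrees of freedom. So it is at least $(c\sqrt k)^k$ with probability $0.99$. Therefore
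$$\exp(-O_D(\log^2k))\le\mathbb EW\le4.$$

**Second moment.** For two guesses, put $\rho=t^T\Xi t'/(\varsigma\varsigma')$. Call them *close* if $1-\rho^2\le k^{-100}$, or if the twin inequality holds.

*Close pairs.* Here, say, $t'$ lies within $k^{-40}$ of the line through $t$. Almost surely each pair of supports carries at most one solution, so $W\le e^{O_D(k)}$. We may therefore ignore the event, of probability at most $e^{-k^3}$, that a relevant entry exceeds $k^2$ in magnitude. The margin $1/k$ and the bound $t_j\ge\tau/3$ on $T$ then make the points $(t',v')$ of distinct solutions $k^{-4}$-separated. So each solution is close to only $k^{O(1)}$ solutions. Close pairs contribute at most $k^{O(1)}(C/D)^{2k}\,\mathbb EW=o(1)$.

*Other pairs.* By (8), the density of $(g,g')$ is at most twice that of independent pairs of $\rho$-correlated standard normals. By (T2), these pairs contribute at most $4\,\mathbb E[L_AL_B]$, averaged over two independent guesses that are not close. Here $L_B$ is the twin of $L_A=\prod_iL_i$, and $L_i$ is the expected product of the two planted likelihood ratios of row $i$ under correlation $\rho$. There are three cases.

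- If $i\in S_0\cap S_0'$, then $L_i=\varphi_\rho(z_i,z_i')/(\varphi(z_i)\varphi(z_i'))\le1/(\varphi(z_i)\sqrt{1-\rho^2})$, where $\varphi_\rho$ is the bivariate density.
- If $i\in S_0\setminus S_0'$, then $L_i=\mathbb E\,\psi_i'(\rho z_i+\sqrt{1-\rho^2}\,g_*)\le2$, with $g_*$ standard normal. The reverse case is symmetric.
- Otherwise, Hermite expansion gives both $L_i\le1+\|\psi_i-1\|\|\psi_i'-1\|$ and $L_i\le1+\rho f_if_i'+\rho^2\|\psi_i-1\|\|\psi_i'-1\|$.

Let $a=\max(|S\cap S'|,|T\cap T'|)$, and let $c_0$ be a small absolute constant.

*Large overlap: $a\ge c_0k$.* By (12),
$$L_A\le C^k(1-\rho^2)^{-(k+1)/2}\prod_{i\in S\cap S'}(Dp_i)^{-1}.$$
Fix $t$ and $T'$. The vectors of $\mathbb R^{T'}$ orthogonal to $V$ and $t$ form a space of dimension at least $k-R-2$. The projection of $t'$ on this space has norm at most $\varsigma'\sqrt{1-\rho^2}$. So the density bound on $t'$ gives $\Pr[1-\rho^2\le r^2]\le C^kr^{k-R-2}$. Since the pair is not close, the singular factor has mean at most $C^k$.

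By (10), summing over all $S'$ with $|S\cap S'|=j$ now gives at most $C^kD^{-j}$. The same holds for $T'$. This range contributes at most $C^kD^{-c_0k}\le1$.

*Smaller overlap: $a<c_0k$.* By (11), $|\rho|\le1/2$. For $i\ne i_0$, the first two cases satisfy $\log L_i\le\rho f_if_i'+O(D^2\rho^2)$. In the first case this follows from the formula. In the second, expand at $\rho=0$: the second derivative of the normal density with mean $\rho z_i$ and variance $1-\rho^2$ has $L^1$ norm $O(1+z_i^2)$. Summing over all rows,
$$\log L_A\le\rho\,f\cdot f'+O(D^2k\rho^2+1)\le\frac{CD^2}k(Y_1^2+Y_2^2)+C,$$
where $Y_1=(t-\mu)\cdot(t'-\mu)/\tau^2$ and $Y_2=f\cdot f'/D^2$. Both $Y_1$ and $Y_2$ are $O(a+q_*k)$.

Suppose $a\ge\sqrt{q_*}\,k$. Apply (9) with $e^{\eta\xi_j}=q_*^{-1/2}$ on $T$, and likewise on $S$. This value of $a$ has probability at most $k^{O_D(1)}e^{-D^2a/5}$. Meanwhile $L_AL_B\le Ce^{Cc_0D^2a}$. For small $c_0$ the contribution is $k^{O_D(1)}$.

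Finally suppose $a<\sqrt{q_*}\,k$. Given $t$, the variable $Y_1$ is a linear form in $X'-q$ plus a linear form in $\chi'$, with coefficients $O(X_j+q_j)$. Given $S,t,v,t',v'$, the variable $Y_2$ is such a form in $\mathbf 1_{S'}-p$. On the present event $Y=O(\sqrt{q_*}\,k)$. So (9) and the subgaussian bound on $\chi'$ give, on this event, the tail bound
$$\Pr[|Y|\ge r]\le k^{O_D(1)}\exp\big(-cr^2/(\sqrt{q_*}\,k)\big)$$
for $Y_1,Y_2$ and their twins. Since $D^2\sqrt{q_*}$ is tiny, Hölder's inequality bounds the contribution by $k^{O_D(1)}$.

Thus $\mathbb EW^2\le k^{O_D(1)}$. The lemma follows from $\Pr[W>0]\ge(\mathbb EW)^2/\mathbb EW^2$. □

## 5.5 Proof of Theorem 3

Whp there are between $e^{\delta\lambda}$ and $e^{3\delta\lambda}$ anchors, in distinct rows and columns. Condition on their positions and values. At every other position, the noise is within total variation $n^{-2+o(1)}$ of unconditioned noise.

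Run one trial per anchor, abandoning it if there are more than $O_D(k)$ candidates. A trial reads $G$ only in its anchor column and candidate columns, and $H$ only in the corresponding rows. A given row or column is a candidate with probability at most $n^{-1+o(1)}$. So whp these sets are disjoint across trials, and only $n^{1+o(1)}$ positions are read in total.

The trials can therefore be coupled, with error $o(1)$, to independent trials of the kind analyzed above. Each succeeds with probability at least $\exp(-O_D(\log^2k))=e^{-o(\lambda)}$. Hence whp one of them succeeds.

Every candidate row has $A_{ij_0}\ge\lambda-1$. Whp no column of $A$ has more than $e^{2\lambda}$ such entries, and the same holds for rows of $B$. For each pair $(i_0,j_0)$, the algorithm takes the $\lceil e^{2\lambda}\rceil$ best rows against $j_0$ and the $\lceil e^{2\lambda}\rceil$ best columns against $i_0$. It tests all supports of size $k+1$ among them. The running time is $\mathrm{poly}(n)\,e^{O(\lambda k)}=n^{O(\sqrt{\log n})}$. □

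# 6 Extensions and Conclusion

## 6.1 Remarks

Only the quasilinear size in Theorem 4 depends on [16]. For **PPAD**-hardness alone, start from generalized circuits with constant error $\epsilon$ [18], and apply Theorem 2 with $\gamma=\epsilon/m$ and $R=O(m)$. By Markov's inequality, the lower bound also holds for expected running time, which is the measure used in [8].

As in [8], we treated noise as real numbers. Whp the $2^{O(n)}$ determinants that govern the best-response polytopes all exceed $2^{-O(n^2)}$ in magnitude. So rounding the noise to $n^3$ bits preserves all equilibrium supports and moves the equilibria negligibly.

## 6.2 Open Questions

We locate the transition only between two constants, and our $\sigma_1$ is large. Is there a single critical magnitude? Above $\sigma_1$, our algorithm is quasi-polynomial and succeeds with high probability. We have proved neither polynomial time nor a corresponding bound on expected time.
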